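\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ngl}{\mathfrak o_T}
\newcommand{\Xn}{\Xi_{\mathrm{noise}}}
\newcommand{\Xr}{\Xi_{\mathrm{regr}}}

\title{Efficient regression at the standard rate under nonlinear
transformations of Gaussian stationary processes with singular spectra}
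\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trend and finitely many harmonics are observed in the noise
$\psi(\xi(t))$, where $\xi$ is a Gaussian stationary sequence with
spectral singularities of arbitrary integrable order, and $\psi$ is
monotone or continuously differentiable. We prove that long memory
forces a loss in the rate of estimation only when $\psi$ is affine.
For every other $\psi$, one estimator, which uses neither $\psi$ nor
the spectrum, has a Gaussian limit under the normalization of the
independent case, even if the regression frequencies fall on the
singularities. When the noise has finite Fisher information, the
estimator attains the information bound of the model with known noise
law, which we compute. Otherwise its limit is zero.
\end{abstract}

\section{Introduction}

Nonlinear transformations of Gaussian stationary processes have served
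as a basic model of long-range dependence since the limit theorems of
Taqqu \cite{Ta}, Dobrushin and Major \cite{DM} and Breuer and Major
\cite{BM}. Singularities away from the origin were studied by
Rosenblatt \cite{Ro}. In regression, the accepted picture is that long
memory slows down estimation when the spectral measure of the
regression function charges a singularity of the noise. Slow rates are
known for linear estimators (Adenstedt \cite{Ad}, Yajima
\cite{Y1,Y2}, Dahlhaus \cite{Da}), for robust and rank estimators
(Beran \cite{Be}, Koul and Mukherjee \cite{KM}), and for kernel
estimators (Hall and Hart \cite{HH}, Cs\"org\H{o} and Mielniczuk
\cite{CM}). For Gaussian errors, and for linear processes with regular
innovations, the parametric rates cannot be improved; see Hallin,
Taniguchi, Serroukh and Choy \cite{HTSC}. Standard rates have been
obtained for designs that do not concentrate at the singularities; see
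\cite{Y2} and Robinson and Hidalgo \cite{RH}.

Our starting point is the work of Ivanov, Leonenko, Ruiz-Medina and
Savich \cite{ILRS} on the model
\begin{equation}\label{model}
x(t)=g(t,\theta)+\psi(\xi(t)),\qquad t=1,\dots,T.
\end{equation}
Here the spectral density $f$ of $\xi$ behaves like
$|\lambda\mp\varkappa_j|^{\alpha_j-1}$ near the points of a finite set
$\Xn=\{\pm\varkappa_j\}$. They proved a central limit theorem for the
weighted sums that govern the least squares estimator; see \cite{ILRZ}
for its application to hidden periodicities. Their theorem has two
restrictions. The set $\Xr$ of regression frequencies must avoid $\Xn$,
and $\min\alpha_j$ must exceed $1/2$, or the reciprocal of the Hermite
rank of $\psi$. They conjectured a Gaussian theory for all
$\alpha_j\in(0,1)$, and left the case of overlapping spectra, where
other normalizations and limits arise, for later study.

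We take up the statistical question behind both problems: when can
$\theta$ be estimated with a Gaussian limit under the normalization
$d_T$ of the independent case, and with what smallest variance? We do
not study the least squares sums themselves. Our main result
(Theorem \ref{main}) shows that both restrictions disappear once least
squares is given up. For monotone or continuously differentiable
$\psi$, and for all $\alpha_j\in(0,1)$, the rate $d_T$ is attainable
except in one case, namely when $\psi$ is affine and nonconstant and
$\Xn\cap\Xr\ne\varnothing$. A single estimator attains it, with no
knowledge of $\psi$, $f$, $\varkappa_j$ or $\alpha_j$.

When the marginal law of the noise has finite Fisher information, this
estimator is efficient even in comparison with procedures that know
$\psi$ and $f$. The information at frequency $\lambda$ is
\begin{equation}\label{J}
\cJ(\lambda)=\sum_{k=0}^\infty\frac{C_k^2(a)}{k!}
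\Bigl[k+\frac1{2\pi}\Bigl(f^{*k}*\frac1f\Bigr)(\lambda)\Bigr],
\qquad a=\frac1{\psi'},
\end{equation}
where $C_k(a)$ are the Hermite coefficients of $a$ and $f^{*0}$ is the
unit mass at zero. The term $k=0$ has the familiar Gaussian form and
vanishes on $\Xn$. The sum of the remaining terms is at least
$\E a'(\xi(0))^2$, however strong the dependence is.

The reason can be seen for a singularity at zero. Over a long stretch
of time, the low frequencies of $\xi$ act as an unknown shift of the
argument of $\psi$, while a trend shifts the value of $\psi$. For
nonlinear $\psi$ these two shifts affect the local law of the data
differently. Hence some functions of the residuals react to the trend
and yet have short memory. If $\psi$ is known, such a function can
often be obtained by raising the Hermite rank. The main difficulty is
to find one from the data, since a small error in it brings the long
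memory back. We do so by minimizing the energy of the transformed
residuals near the regression frequencies, jointly over $\theta$ and
over the transformation, under a constraint of unit gain.

Several ideas are borrowed. Adaptive estimation with independent errors
is due to Stone \cite{St} and Bickel \cite{Bi}, and growing families of
moment conditions were used by Feuerverger and McDunnough \cite{FM} and
Newey \cite{Ne}. The gain constraint is that of Capon \cite{Ca}. The
search for combinations with short memory resembles fractional
cointegration, as in Chen and Hurvich \cite{CH}. We also use a simple
finite range decomposition, in the spirit of Brydges, Guadagni and
Mitter \cite{BGM}. To our knowledge, neither the information bound nor
the possibility of adaptation at the standard rate was known for
\eqref{model} under long memory.

Section \ref{s2} lists the assumptions. Section \ref{s3} separates the
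scales of $\xi$. Local asymptotic normality for general weight
functions is proved in Section \ref{s4}. Section \ref{s5} contains the
estimator and the main theorem, and Section \ref{s6} discusses their
scope. The Appendix treats the preliminary estimator.

\section{Regression with singular noise spectra}\label{s2}

Time is discrete, and $\Lambda=\mathbb R/2\pi\mathbb Z$. The letters
$C,c$ denote positive constants that depend only on the model. We write
$\varepsilon(t)=\psi(\xi(t))$. The standard Gaussian distribution
function is $\Phi$, the Hermite polynomials are $H_k$, and
$C_k(h)=\E[h(\xi(0))H_k(\xi(0))]$.

The regression function in \eqref{model} is
\begin{equation}\label{g}
g(t,\theta)=b'v(t/T)+\sum_{l=1}^M(A_l\cos\varphi_lt+B_l\sin\varphi_lt),
\qquad \theta=(b,A_1,B_1,\varphi_1,\dots,A_M,B_M,\varphi_M),
\end{equation}
where $v=(v_1,\dots,v_q)'$ is known. Either part may be absent. We put
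$\varphi_0=0$ and $\Xr=\{\pm\varphi_l\}$, and we omit the index $l=0$
everywhere when there is no trend. The diagonal matrix $d_T$ has the
entry $T^{3/2}$ for each frequency and $T^{1/2}$ for each other
parameter. The function $\psi$ need not be centered, so it absorbs an
unknown constant term.

\begin{example}
Let $x(t)=b(t/T-1/2)+e^{\xi(t)}$, where $\xi$ has covariance function
$(1+t^2)^{-\alpha/2}$ with $0<\alpha<1$. The covariances of the noise
are asymptotic to $e\,t^{-\alpha}$. Thus the least squares estimator of
$b$ has standard deviation of order $T^{-\alpha/2}$, which can decay
arbitrarily slowly.
\end{example}

The following assumptions are in force throughout.

\begin{itemize}
\item[(A1)] The sequence $\xi(t)$, $t\in\mathbb Z$, is real, stationary
and Gaussian, with mean $0$ and variance $1$.

\item[(A2)] Its covariance function
$B(t)=\int_\Lambda e^{\ii\lambda t}f(\lambda)\,d\lambda$ satisfies
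\[
B(t)=\sum_{j=0}^r\omega_j\cos(\varkappa_jt)\,t^{-\alpha_j}
+O(t^{-1-\delta_0}),\qquad t\to\infty,
\]
where $\omega_j>0$, $0<\alpha_j<1$, $\delta_0>0$ and
$0\le\varkappa_0<\dots<\varkappa_r\le\pi$. Moreover, $\inf f>0$.
\end{itemize}

This covers the covariances
$\sum\omega_j\cos(\varkappa_jt)(1+t^2)^{-\alpha_j/2}$ of \cite{ILRS},
as well as fractional Gaussian noise and invertible fractional ARIMA
and Gegenbauer sequences with long memory. Put $\alpha=\min\alpha_j$;
we may assume $\delta_0\le\alpha$. Let $J$ index the distinct points of
$\Xn\subset\Lambda$. After halving the coefficients with
$0<\varkappa_j<\pi$, the main term of $B$ becomes
$\sum_{j\in J}\omega_je^{\ii\varkappa_jt}|t|^{-\alpha_j}$. By
\cite[Chapter V]{Zy}, $f$ is continuous off $\Xn$ and is of exact order
$|\lambda-\varkappa_j|^{\alpha_j-1}$ near $\varkappa_j$. So $1/f$ is
continuous and vanishes precisely on $\Xn$.

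\begin{definition}
The marginal Fisher information of the noise is
\[
I_\psi=\sup\bigl\{(\E h'(\varepsilon(0)))^2:\ h\in C^1_c(\mathbb R),\
\E h(\varepsilon(0))^2\le1\bigr\}.
\]
\end{definition}

Let $F$ be the distribution function of $\varepsilon(0)$. By Huber
\cite[Section 4.4]{Hu}, $I_\psi$ is finite if and only if $F$ has an
absolutely continuous density $F'$ with $\int(F'')^2/F'<\infty$, and
then it equals this integral.

\begin{itemize}
\item[(A3)] We have $\E\varepsilon(0)^2<\infty$, and either $\psi$ is
monotone or $I_\psi=\infty$.
\end{itemize}

Monotone functions produce every marginal law with finite variance.
Every square integrable $\psi\in C^1(\mathbb R)$, of any Hermite rank,
also satisfies (A3). Indeed, if $\psi'(z)=0$ at some point, then
$P(|\varepsilon(0)-\psi(z)|\le u)/u\to\infty$ as $u\downarrow0$,
whereas $I_\psi<\infty$ implies $\sup F'\le\int|F''|\le\sqrt{I_\psi}$.

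\section{Separation of scales}\label{s3}

This section splits a function of finitely many values of $\xi$ into
two parts. One has a finite range of conditional dependence. The other
is small unless one of finitely many linear functionals is nonzero.

For $1\le n<n'\le\infty$, put
\[
\tau_j^{n,n'}(t)=\alpha_j(\alpha_j+1)\int_n^{n'}(u-|t|)_+\,
u^{-\alpha_j-2}\,du,\qquad
B^{n,n'}(t)=\sum_{j\in J}\omega_je^{\ii\varkappa_jt}\tau_j^{n,n'}(t).
\]
Triangular functions are positive definite. Hence $B^{n,n'}$ is a
covariance function, and it vanishes for $|t|\ge n'$. The function
$\tau_j^{n,n'}$ is nonincreasing in $|t|$, we have
$\tau_j^{n,\infty}(t)=|t|^{-\alpha_j}$ for $|t|\ge n$, and
\begin{equation}\label{tau}
\tau_j^{n,n'}(t)\le C(n+|t|)^{-\alpha_j},\qquad
|\tau_j^{n,n'}(t+1)-\tau_j^{n,n'}(t)|\le C(n+|t|)^{-1-\alpha_j}.
\end{equation}
With $R=B-B^{1,\infty}$, define
\[
B^+(t)=B^{n,\infty}(t)+R(t)\mathbf 1_{\{|t|\ge n\}}
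+\Bigl(\frac1n+\sum_{|s|\ge n}|R(s)|\Bigr)\mathbf 1_{\{t=0\}},
\qquad B^-=B-B^+.
\]

\begin{lemma}\label{split}
For all large $n$, the functions $B^-$ and $B^+-B^{n,\infty}$ are
covariance functions. Moreover, $B^-(t)=0$ for $|t|\ge n$, and all
covariance matrices of $B^+$ have eigenvalues at least $1/n$.
\end{lemma}

\begin{proof}
Only the positive definiteness of $B^-$ is not immediate from the
definitions. The Fourier series of $(u-|t|)_+$ is nonnegative, is
$O(\lambda^{-2})$ uniformly in $u$, and is of order $u^2$ at
$\lambda=0$. So the spectral densities of $B^{1,n}+R$ are continuous
and increase pointwise to $f$, where $f=\infty$ on $\Xn$. By
compactness they eventually exceed $\frac12\inf f$ everywhere. Finally,
$B^--B^{1,n}-R$ tends to zero in $\ell^1$.
\end{proof}

On an enlarged probability space we may therefore write
$\xi=\xi^-+\xi^+$, with independent Gaussian summands having
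covariances $B^\mp$. Given $n'>n$, we may further write $\xi^+$ as a
sum of two independent Gaussian sequences, one of which, $\xi^\circ$,
has covariance $B^{n,n'}$.

For $p\ge1$, let $\mathcal L_p$ be the space of complex square
integrable functions of $\xi(-p),\dots,\xi(p)$, with norm $\|\cdot\|$.
For $G\in\mathcal L_p$, let $G_t$ be its shift by $t$, and put
\[
G_t^+=\E[G_t\mid\xi^+],\qquad G_t^\circ=\E[G_t\mid\xi^\circ],\qquad
G_t^\flat=G_t-G_t^+.
\]
By Gebelein's inequality \cite[Chapter 10]{Ja}, the correlation between
functions of two jointly Gaussian vectors is at most their largest
canonical correlation. The covariance matrices of $\xi$ are bounded
below by $2\pi\inf f$, so
\begin{equation}\label{geb}
|\Cov(G_t,G_0)|\le Cp^2(1+|t|)^{-\alpha}\|G\|^2.
\end{equation}
The same lower bound shows that the symmetric kernels in the Wick
expansion
\[
G=\sum_{k\ge0}\frac1{k!}\sum_{|s_1|,\dots,|s_k|\le p}
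\mathsf g_k(s_1,\dots,s_k):\!\xi(s_1)\cdots\xi(s_k)\!:
\]
satisfy $|\mathsf g_k|^2/k!\le C^k\|G\|^2$, where $|\cdot|$ is the
Euclidean norm. For $\bj=(j_1,\dots,j_k)\in J^k$, $k\ge1$, put
$\alpha_\bj=\sum_i\alpha_{j_i}$, $\varkappa_\bj=\sum_i\varkappa_{j_i}$
and
\[
L_\bj G=\Bigl(\frac{\omega_{j_1}\cdots\omega_{j_k}}{k!}\Bigr)^{1/2}
\sum_s\mathsf g_k(s)\,
e^{\ii(\varkappa_{j_1}s_1+\dots+\varkappa_{j_k}s_k)}.
\]
These functionals do not depend on $p$ or $n$, and
\begin{equation}\label{Lbound}
|L_\bj G|^2\le(Cp)^k\|G\|^2.
\end{equation}
They play the role that the Hermite coefficients play in \cite{DM,Ro}.
Define the finite sets
\[
\cR=\{\bj:\alpha_\bj\le1\},\qquad
\cR_\varphi=\{\bj\in\cR:\varkappa_\bj=\varphi\text{ in }\Lambda\}.
\]

\begin{definition}
A function $G\in\mathcal L_p$ has \emph{short memory at $\varphi$} if
$L_\bj G=0$ for all $\bj\in\cR_\varphi$. It has \emph{short memory} if
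$L_\bj G=0$ for all $\bj\in\cR$.
\end{definition}

Short memory is preserved by adding constants and, since $\Xn$ is
symmetric, by taking real parts.

\begin{lemma}\label{large}
There is $\delta\in(0,1/2)$ such that, for all large $n$, all
$p\le n^\delta$ and all $G\in\mathcal L_p$,
\begin{equation}\label{cov}
\sum_{t\in\mathbb Z}\Bigl|\Cov(G_t^+,G_0^+)-\sum_{\bj\in\cR}|L_\bj G|^2
e^{\ii\varkappa_\bj t}\tau_\bj(t)\Bigr|\le n^{-\delta}\|G\|^2,
\end{equation}
where $\tau_\bj=\prod_i\tau_{j_i}^{n,\infty}$. For fixed $\varphi$ and
any interval $I$ of $N$ integers,
\begin{equation}\label{block}
\frac1N\Var\sum_{t\in I}e^{-\ii\varphi t}G_t^+
=\sum_{\bj\in\cR_\varphi}|L_\bj G|^2
\sum_{|t|<N}\Bigl(1-\frac{|t|}N\Bigr)\tau_\bj(t)
+O(n^{-\delta}\|G\|^2).
\end{equation}
Both statements hold for $G^\circ$, uniformly in $n'$, with
$\tau_j^{n,n'}$ in place of $\tau_j^{n,\infty}$.
\end{lemma}

\begin{proof}
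Conditioning on $\xi^+$ replaces $\xi$ by $\xi^+$ in each Wick product
\cite[Chapter 4]{Ja}. Hence
\[
\Cov(G_t^+,G_0^+)=\sum_{k\ge1}\frac1{k!}
\langle\Gamma_t^{\otimes k}\mathsf g_k,\mathsf g_k\rangle,\qquad
\Gamma_t=\bigl(B^+(t+s-s')\bigr)_{|s'|,|s|\le p}.
\]
Let $\tilde\Gamma_t$ have the entries
$\sum_j\omega_je^{\ii\varkappa_j(t+s-s')}\tau_j^{n,\infty}(t)$. By (A2)
and \eqref{tau}, both matrices have norm at most $Cpn^{-\delta_0}$, and
$\sum_t\|\Gamma_t-\tilde\Gamma_t\|\le Cp^2n^{-\delta_0}$. Replacing
$\Gamma_t$ by $\tilde\Gamma_t$ thus causes an error whose sum over $t$
is at most
\[
Cp^2n^{-\delta_0}\sum_{k\ge1}k(Cpn^{-\delta_0})^{k-1}\|G\|^2.
\]
After the replacement the series equals
$\sum_\bj|L_\bj G|^2e^{\ii\varkappa_\bj t}\tau_\bj(t)$, summed over all
$\bj$. Each $\bj\in J^k\setminus\cR$ satisfies $\alpha_\bj\ge1+ck$. By
\eqref{tau} and \eqref{Lbound}, these indices contribute at most
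$\sum_{k\ge1}(Cpn^{-c})^k\|G\|^2$ after summation over $t$. This proves
\eqref{cov} for small $\delta$.

If $\varkappa_\bj\ne\varphi$, summation by parts gives
\[
\Bigl|\sum_{|t|<N}(1-|t|/N)\tau_\bj(t)
e^{\ii(\varkappa_\bj-\varphi)t}\Bigr|\le C\tau_\bj(0)\le Cn^{-\alpha},
\qquad \bj\in\cR.
\]
Indices in $\cR$ have length at most $1/\alpha$. So \eqref{block}
follows from \eqref{cov} and \eqref{Lbound}, after decreasing $\delta$.
The proof for $G^\circ$ is the same, without the terms coming from $R$
and from the mass at $t=0$.
\end{proof}

\begin{lemma}\label{small}
Let $G\in\mathcal L_p$, $2p\le n$, and $U=\sum_tw_tG_t^\flat$. Then
$\E|U|^2\le4n\|G\|^2|w|^2$. Suppose also that $|G|\le1$, that $w$ is
supported on an interval of $N$ integers, and that $|w_t|\le N^{-1/2}$.
Then
\[
\Var\E[|U|^2\mid\xi^+]\le Cn^4N^{-\alpha},
\]
and the joint cumulants of order $k\ge3$ of $U$ and $\bar U$, given
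$\xi^+$, are at most $C(k)n^{k-1}N^{1-k/2}$ in modulus.
\end{lemma}

\begin{proof}
Given $\xi^+$, the variables $G_t^\flat$ are centered, and groups of
them at distance at least $2n$ are independent. This gives the first
bound. It also gives the last one, since only $O(Nn^{k-1})$ terms of
the cumulant are nonzero.

The conditional variance is
$\sum_{|s|<2n}\sum_tw_t\bar w_{t+s}\Cov(G_t,G_{t+s}\mid\xi^+)$. For
fixed $s$, the conditional covariance is a bounded function of $\xi^+$
on $[t-3n,t+3n]$. By Gebelein's inequality and Lemma \ref{split}, two
such functions at lag $u$ have covariance at most
$Cn^2(1+|u|)^{-\alpha}$. So each inner sum has variance at most
$Cn^2N^{-\alpha}$.
\end{proof}

Applying both lemmas with $n$ of order $p^{1/\delta}$, we obtain the
following bound.

\begin{corollary}\label{sm}
If $G\in\mathcal L_p$ has short memory, then
$\Var\sum_tw_tG_t\le Cp^C\|G\|^2|w|^2$ for every finitely supported
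$w$. If $G$ has short memory at $\varphi$, the same holds for
$w_t=e^{-\ii\varphi t}\mathbf 1_I(t)$ and every interval $I$.
\end{corollary}

\section{Information carried by a weight function}\label{s4}

Suppose first that $I_\psi<\infty$. Replacing $\xi$ by $-\xi$ if
necessary, we take $\psi$ increasing. Since $F$ is continuous,
$F\circ\psi=\Phi$, so $\xi(t)$ is a function of $\varepsilon(t)$. Put
\[
a(z)=F'(\psi(z))/\Phi'(z),
\]
which equals $1/\psi'(z)$ wherever $\psi$ is differentiable. The
function $\varrho=-(F''/F')\circ\psi$ is centered and square integrable
for the Gaussian law, and $a(z)\Phi'(z)=\int_z^\infty\varrho\,\Phi'$.
If $\varrho=\sum_{k\ge1}\varrho_kH_k$, then
$a=\sum_{k\ge1}\varrho_kH_{k-1}$. Consequently
\[
za(z)-a'(z)=\varrho(z),\qquad \E a(\xi(0))^2+\E a'(\xi(0))^2=I_\psi.
\]
The function $a$ is constant only if $\psi$ is affine. Indeed, if $a$
is constant, then $F'\circ\psi$ is locally bounded away from zero.
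Since $F'$ is continuous, $\psi$ has no jumps, and its inverse
$\Phi^{-1}\circ F$ has derivative $a$.

For a real even function $\chi$ with $\chi f$ bounded, let $\eta^\chi$
be obtained from $\xi$ by the filter with transfer function $\chi$, and
set
\[
V^\chi(t)=a(\xi(t))\eta^\chi(t)-a'(\xi(t))\int_\Lambda\chi f.
\]
For $\chi=1/(2\pi f)$ we write $\eta$ and $V$. Then
$\E\eta(t)\xi(s)=\mathbf 1_{\{t=s\}}$ and
$V(t)=a(\xi(t))\eta(t)-a'(\xi(t))$.

\begin{lemma}\label{score}
Let $I_\psi<\infty$. The sequence $V$ is centered and has spectral
density $\cJ/2\pi$, with $\cJ$ given by \eqref{J}. The function $\cJ$ is
even and continuous. It is strictly positive if $\psi$ is not affine,
and it vanishes precisely on $\Xn$ if $\psi$ is affine. For every
bounded $C^1$ function $G$ of finitely many $\varepsilon(s)$, with
bounded gradient,
\begin{equation}\label{ibp}
\E\,\partial_tG=\E[G\,V(t)],
\end{equation}
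where $\partial_t$ denotes differentiation in $\varepsilon(t)$.
\end{lemma}

\begin{proof}
The variable $V^\chi(t)$ is the Wick product of $a(\xi(t))$ and
$\eta^\chi(t)$, that is, a Skorokhod integral. It is centered, and the
covariance formula for such integrals \cite[Proposition 1.3.1]{Nu}
reads
\begin{equation}\label{skor}
\begin{split}
\E V^\chi(t)V^\chi(0)={}&\E[a(\xi(t))a(\xi(0))]
\int_\Lambda e^{\ii\lambda t}\chi^2f\,d\lambda\\
&+\E[a'(\xi(t))a'(\xi(0))]
\Bigl(\int_\Lambda e^{\ii\lambda t}\chi f\,d\lambda\Bigr)^2.
\end{split}
\end{equation}
For $\chi=1/(2\pi f)$ this gives \eqref{J}. The series converges
uniformly, because $1/f$ is bounded. Moreover
$\cJ\ge\E a'(\xi(0))^2$, and $\cJ=a^2/(2\pi f)$ when $a$ is constant.

Condition on all $\xi(s)$, $s\ne t$. Then $\xi(t)$ has a Gaussian
density $\pi$, and $\eta(t)=-(\pi'/\pi)(\xi(t))$. The conditional
density of $\varepsilon(t)$ is
$\rho=F'\cdot(\pi/\Phi')(\Phi^{-1}\circ F)$. It is locally absolutely
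continuous on the interval $\{0<F<1\}$, and at the point
$\varepsilon(t)$ we have
\[
-\rho'/\rho=\varrho(\xi(t))-a(\xi(t))(\xi(t)-\eta(t))=V(t).
\]
Hence $\rho'$ is almost surely integrable, so $\rho$ has limits at the
ends of that interval. These limits are zero, because
$\rho\circ\psi=a\pi$ is almost surely integrable over $\mathbb R$.
Integration by parts gives \eqref{ibp}.
\end{proof}

When $I_\psi=\infty$ we put $\cJ\equiv\infty$. In both cases, let $\cD$
be the complex linear span of the functions
\begin{equation}\label{exp}
(y_s)_{s\in\mathbb Z}\mapsto\exp\Bigl(\ii\sum_s\beta_sy_s\Bigr),
\end{equation}
where $\beta$ is a finitely supported sequence of rational numbers. We
evaluate $G\in\cD$ at $y=\varepsilon$ when we speak of $G_t$, $\|G\|$
or $L_\bj G$. The \emph{gain} of $G$ at frequency $\varphi$ is
\[
D_\varphi G=\sum_se^{\ii\varphi s}\,\E\,\partial_sG.
\]

\begin{lemma}\label{approx}
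For every $\gamma>0$ there is a real centered $G\in\cD$ with short
memory such that the following holds for all finitely supported $w$ and
all $\varphi$.
\begin{itemize}
\item[(i)] If $I_\psi<\infty$, then
$\|\sum_tw_t(G_t-V(t))\|\le\gamma|w|$ and
$|D_\varphi G-\cJ(\varphi)|\le\gamma\sqrt{\cJ(\varphi)}$.
\item[(ii)] If $I_\psi=\infty$, then $\|\sum_tw_tG_t\|\le\gamma|w|$ and
$D_\varphi G=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{skor} and Parseval's identity,
\begin{equation}\label{filter}
\Bigl\|\sum_tw_tV^\chi(t)\Bigr\|^2\le
2\pi I_\psi|w|^2\Bigl(\sup\chi^2f+\int_\Lambda\chi^2f^2\Bigr).
\end{equation}
Let $P(\lambda)=\prod_{j\in J}(1-\cos(\lambda-\varkappa_j))$, so that
$Pf$ is bounded. Multiply $1/(2\pi f)$ by a continuous even cutoff that
vanishes near $\Xn$, and call the result $\chi_1$. Approximate
$\chi_1/P$ uniformly by an even trigonometric polynomial $P_1$, and put
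$\chi_2=PP_1$. By \eqref{filter}, applied to $1/(2\pi f)-\chi_1$ and to
$\chi_1-\chi_2$, these choices can be made so that
$\|\sum_tw_t(V^{\chi_2}(t)-V(t))\|\le\gamma|w|/2$.

The variable
$V^{\chi_2}(0)=\sum_k(C_k(a)/k!):\!\xi(0)^k\eta^{\chi_2}(0)\!:$ belongs
to some $\mathcal L_p$. It has short memory, since
$L_\bj V^{\chi_2}(0)$ is a multiple of
$\sum_i\chi_2(\varkappa_{j_i})=0$. Let $\cD'$ consist of the elements
of $\cD$ that depend only on $y_{-p},\dots,y_p$. By uniqueness of
Fourier transforms, $\cD'$ is dense in $\mathcal L_p$. Choose
$G^{(i)}\in\cD'$ tending to $V^{\chi_2}(0)$. Let
$L=(L_\bj)_{\bj\in\cR}$, and let $\iota:L(\cD')\to\cD'$ be a linear
right inverse of $L$. Its domain is finite-dimensional and
$LG^{(i)}\to0$. So the functions $G^{(i)}-\iota LG^{(i)}$ have short
memory and the same limit. Take real parts and center them. Corollary
\ref{sm}, with $p$ fixed, now gives the first inequality.

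For the second, take $w_t=N^{-1/2}e^{-\ii\varphi t}$, $1\le t\le N$.
As $N\to\infty$, the variance of $\sum w_tV(t)$ tends to
$\cJ(\varphi)$. By \eqref{ibp}, the covariance of $\sum w_tG_t$ with
this sum tends to $D_\varphi G$. Apply the Cauchy--Schwarz inequality.

(ii) Each $h\in C_c^1$ is, together with its derivative, a bounded
pointwise limit of trigonometric polynomials with rational frequencies.
So there are $G^{(i)}\in\cD$, depending only on $y_0$, with
$\E\,\partial_0G^{(i)}=1$ and $\|G^{(i)}\|\to0$. Correct them as above,
within the functions of $y_0$. The corrections tend to zero in a
finite-dimensional space, so the gains still tend to $1$. Take real
parts, center, normalize, and apply Corollary \ref{sm}.
\end{proof}

\begin{theorem}\label{lan}
Assume \textup{(A1)--(A3)} and $I_\psi<\infty$. Let
$w=w^T\in\mathbb R^T$ satisfy $\max_t|w_t|=O(T^{-1/2})$ and
\[
\frac1{2\pi}\int_\Lambda\Bigl|\sum_tw_te^{\ii\lambda t}\Bigr|^2
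\cJ(\lambda)\,d\lambda\longrightarrow\sigma^2.
\]
Let $Z_T$ be the likelihood ratio of the law of
$(\varepsilon(t)+w_t)_{t\le T}$ with respect to the law of
$(\varepsilon(t))_{t\le T}$. Under the latter law,
\[
\log Z_T=\sum_tw_tV(t)-\frac{\sigma^2}2+o_P(1),\qquad
\sum_tw_tV(t)\Longrightarrow N(0,\sigma^2).
\]
\end{theorem}

\begin{proof}
Put $\Delta=\sum w_tV(t)$. Take $G\in\mathcal L_p$ from Lemma
\ref{approx}(i), and $n=\lfloor\sqrt{\log T}\rfloor$. By \eqref{cov},
$\sum w_tG_t^+\to0$ in mean square. By Lemma \ref{small},
$\sum w_tG_t^\flat$ is asymptotically normal along every subsequence on
which its variance converges. Letting $\gamma\to0$ proves the limit law
of $\Delta$.

In the rest of the proof, $\varepsilon$ stands for
$(\varepsilon(1),\dots,\varepsilon(T))$ and $\rho$ for its density. Put
$\rho_u=\rho(\cdot-uw)$. By \eqref{ibp}, $\rho$ has integrable weak
derivatives, and $-w\cdot\nabla\rho=\ell\rho$ with
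$\ell(\varepsilon)=\E[\Delta\mid\varepsilon]$. Define
$Y(x)=\sum_{p<t\le T-p}w_tG((x_{t+s})_s)$. Then
\[
\|Y(\varepsilon)-\ell(\varepsilon)\|\le\|Y(\varepsilon)-\Delta\|
\le O(\gamma)+o(1).
\]
By Taylor's formula,
$Y(\varepsilon+uw)=Y(\varepsilon)+uw\cdot\nabla Y(\varepsilon)
+O(T^{-1/2})$ for $0\le u\le1$. The variance of
$w\cdot\nabla Y(\varepsilon)$ tends to zero by \eqref{geb}. Its mean is
$\E[Y(\varepsilon)\Delta]=\sigma^2+O(\gamma)+o(1)$ by \eqref{ibp}.
Therefore, uniformly in $u$,
\begin{equation}\label{ode}
\int|\ell(x-uw)-Y(x)+u\sigma^2|\,\rho_u(x)\,dx\le O(\gamma)+o(1).
\end{equation}
Fix $A>0$ and put $e_u=\mathbf 1_{\{|Y|\le A\}}\exp(-uY+u^2\sigma^2/2)$.
The map $u\mapsto e_u\rho_u$ is continuously differentiable in $L_1$,
with derivative $e_u[\ell(\cdot-uw)-Y+u\sigma^2]\rho_u$. Integrating
over $u\in[0,1]$ and using \eqref{ode}, we get
\[
\E\bigl[\mathbf 1_{\{|Y|\le A\}}\,|Z_Te^{-Y+\sigma^2/2}-1|\bigr]
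\le e^{A+\sigma^2}(O(\gamma)+o(1)).
\]
Also $P(|Y|>A)=O(A^{-2})$. Let $T\to\infty$, then $\gamma\to0$, and
then $A\to\infty$.
\end{proof}

Since $\cJ$ is continuous, Theorem \ref{lan} applies to every vector of
weight functions that has a spectral measure $\boldsymbol\mu$ and
satisfies the boundedness condition (B3) of \cite{ILRS}. The information
matrix is then $\int_\Lambda\cJ\,d\boldsymbol\mu$. No relation between
$\boldsymbol\mu$ and $\Xn$ is needed.

Lemma \ref{approx} also has a nonparametric consequence. It restores the
rate of the independent case, in contrast to the slower rates of
\cite{HH,CM}.

\begin{corollary}\label{np}
Let $\psi$ and $f$ be known, with $\psi$ not affine. Let
$x(t)=g_0(t/T)+\varepsilon(t)$, where $g_0$ is H\"older continuous of
order $\beta\in(0,1]$. For $0<t_0<1$, the value $g_0(t_0)$ can be
estimated with error $O_P(T^{-\beta/(2\beta+1)})$, uniformly over
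H\"older balls.
\end{corollary}

\begin{proof}
Take a real centered $G\in\cD$ with short memory and $D_0G\ne0$. Let
$\Psi(u)$ be the average of $G((x(t+s)-u)_s)$ over the
$N=\lfloor T^{2\beta/(2\beta+1)}\rfloor$ times nearest to $t_0T$. On
this window $g_0(t/T)=g_0(t_0)+O(N^{-1/2})$. By Corollary \ref{sm} and
\eqref{geb}, $\Psi(g_0(t_0))=O_P(N^{-1/2})$ and
$\Psi'(g_0(t_0))\to-D_0G$ in probability. Also $\Psi''$ is bounded. So,
with probability tending to one, $\Psi$ has exactly one zero in a fixed
neighborhood of $g_0(t_0)$, at distance $O_P(N^{-1/2})$ from it. Choose
the zero nearest to the window average of $x(t)-\E\varepsilon(0)$,
which is consistent.
\end{proof}

\section{Central limit theorem for the adaptive estimator}\label{s5}

We return to \eqref{model} and \eqref{g}, with $\psi$ and $f$ unknown.
Two further conditions are needed.

\begin{itemize}
\item[(B1)] The functions $v_1,\dots,v_q$ have bounded variation and
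integral zero on $[0,1]$, and are linearly independent in $L_2[0,1]$.
The point $\theta$ is interior to a known compact set $\Theta$ on which
$0<\varphi_1<\dots<\varphi_M<\pi$ and $A_l^2+B_l^2>0$.

\item[(B2)] The integers $K=K_T$ and $m=m_T$ tend to infinity, with
$\log K=o(\log m)$ and $\log m=o(\log\log T)$.
\end{itemize}

Thus polynomial trends and level shifts at known dates are allowed.

Let $\check\theta_T$ minimize $\sum_t(x(t)-\bar x-g(t,\vartheta))^2$
over $\vartheta\in\Theta$, where $\bar x$ is the sample mean. It is
shown in the Appendix that
\begin{equation}\label{prelim}
T^{-1/2}|d_T(\check\theta_T-\theta)|=O_P(T^{-c}).
\end{equation}

Enumerate the functions \eqref{exp} so that the $k$th one has
$\beta_s=0$ for $|s|>k$ and $\sum_s|\beta_s|\le k$. Let $\cD_K$ be the
span of the first $K$ of them. For $G\in\cD$, we now let $|G|$ denote
the Euclidean norm of its coefficients, so that
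$\|G\|_\infty\le\sqrt K|G|$ on $\cD_K$. Put $N=\lfloor(T-2K)/m\rfloor$,
and let $I_1,\dots,I_m$ be consecutive blocks of $N$ integers starting
at $K+1$. On $\mathbb C^m$ we use the inner product
$\langle z,z'\rangle_m=m^{-1}\sum_kz_k\bar z_k'$, and we write
$\mathbf 1=(1,\dots,1)$.

Let $G_t(\vartheta)$ be the value of $G$ at the residuals
$(x(t+s)-g(t+s,\vartheta))_s$, and let $\varphi_l(\vartheta)$ be the
$l$th frequency of $\vartheta$. Define the block sums and the empirical
gain by
\[
S^l_k(\vartheta,G)=\frac1{\sqrt N}\sum_{t\in I_k}
e^{-\ii\varphi_l(\vartheta)t}G_t(\vartheta),\qquad
\hat D_lG=\frac1{mN}\sum_{k=1}^m\sum_{t\in I_k}\sum_s
e^{\ii\varphi_l(\check\theta_T)s}(\partial_sG)_t(\check\theta_T).
\]
Put
\begin{equation}\label{Q}
Q_l(\vartheta)=\min\Bigl\{\|S^l(\vartheta,G)-\mu\mathbf 1\|_m^2
+\frac{|G|^2}K:\ G\in\cD_K,\ |G|\le K,\ \hat D_lG=1\Bigr\}.
\end{equation}
For $l=0$ the minimum is also taken over $\mu\in\mathbb C$, and for
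$l\ge1$ we set $\mu=0$. The estimator $\hat\theta_T$ is a measurable
minimizer of $\sum_lQ_l(\vartheta)$ over the region
\begin{equation}\label{ball}
T^{-1/2}|d_T(\vartheta-\check\theta_T)|\le1/\log T.
\end{equation}
If a constraint set in \eqref{Q} is empty, we put
$\hat\theta_T=\check\theta_T$.

When $I_\psi<\infty$, let
$\Delta_T=d_T^{-1}\sum_{t=1}^T\nabla g(t,\theta)V(t)$, and let
$\mathcal I$ be the block-diagonal matrix with blocks
\[
\cJ(0)\int_0^1v(u)v(u)'\,du\quad\text{and}\quad
\frac{\cJ(\varphi_l)}2
\begin{pmatrix}
1&0&B_l/2\\ 0&1&-A_l/2\\ B_l/2&-A_l/2&(A_l^2+B_l^2)/3
\end{pmatrix},\quad 1\le l\le M.
\]
By Lemma \ref{score}, $\mathcal I$ is nonsingular exactly under the
following condition.

\begin{itemize}
\item[(C)] The function $\psi$ is not affine, or
$\Xn\cap\Xr=\varnothing$.
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(A1)--(A3)}, \textup{(B1)} and \textup{(B2)}.
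\begin{itemize}
\item[(i)] If $I_\psi<\infty$ and \textup{(C)} holds, then
\[
d_T(\hat\theta_T-\theta)=\mathcal I^{-1}\Delta_T+o_P(1)
\Longrightarrow N(0,\mathcal I^{-1}),
\]
and $Q_l(\hat\theta_T)\to1/\cJ(\varphi_l)$ in probability for each $l$.
The model with known $\psi$ and $f$ is locally asymptotically normal,
with central sequence $\Delta_T$ and information matrix $\mathcal I$.
Thus $\hat\theta_T$ is regular and asymptotically efficient in that
model.

\item[(ii)] If $I_\psi=\infty$, then $d_T(\hat\theta_T-\theta)\to0$ in
probability.

\item[(iii)] If $I_\psi<\infty$ and \textup{(C)} fails, then the rate
$d_T$ is unattainable, even with $\psi$ and $f$ known. Namely, for all
estimators $\theta_T^*$ and all $A>0$,
\[
\liminf_{T\to\infty}\sup_{|u|\le3A}P_{\theta+d_T^{-1}u}
\bigl\{|d_T(\theta_T^*-\theta)-u|>A\bigr\}\ge\tfrac12.
\]
\end{itemize}
\end{theorem}

In case (i), the values $Q_l(\hat\theta_T)$ yield a consistent estimator
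of $\mathcal I^{-1}$. Confidence regions therefore require no estimate
of the singularities.

We prepare the proof with two lemmas, under the hypotheses of (i) or
(ii). The symbol $\ngl$ denotes any random variable that is
$O_P((\log T)^{-c})$ for some $c>0$. By (B2), this property survives
multiplication by fixed powers of $m$ and $K$. We use the local
coordinates
\[
h=T^{-1/2}d_T(\vartheta-\theta),\qquad y=\sqrt N\,h.
\]
By \eqref{prelim}, with probability tending to one the region
\eqref{ball} lies between the balls $|h|\le1/(2\log T)$ and
$|h|\le2/\log T$. The differential of $g(t,\cdot)$ at $h=0$ is
\begin{equation}\label{diff}
z_0(t/T;h)+2\re\sum_{l=1}^Me^{\ii\varphi_lt}z_l(t/T;h),
\end{equation}
where
\[
z_0(u;h)=h_b'v(u),\qquad
z_l(u;h)=\tfrac12\bigl[h_{A_l}-\ii h_{B_l}
+u(B_l+\ii A_l)h_{\varphi_l}\bigr].
\]
Each $z_l$ depends only on the $l$th block of coordinates of $h$, and is
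injective in that block as a map into $L_2[0,1]$. Let
$z^l(h)\in\mathbb C^m$ be the vector of averages of $z_l(t/T;h)$ over
the blocks $I_k$. By bounded variation, the inner products of these
vectors converge to those of the functions $z_l(\cdot;h)$. We abbreviate
$D_l=D_{\varphi_l}$.

\begin{lemma}\label{lin}
Uniformly in $G\in\cD_K$ and $|h|\le2/\log T$,
\[
\|S^l(\vartheta,G)-S^l(\theta,G)+(D_lG)z^l(y)\|_m\le\ngl|G||y|,
\qquad|\hat D_lG-D_lG|\le\ngl|G|.
\]
\end{lemma}

\begin{proof}
It is enough to treat the $K$ basic exponentials. For each of them,
$N^{-1/2}S_k^l$ has second derivatives in $h$ bounded by $CK^2$. Its
differential at $h=0$ is the average over $t\in I_k$ of
\[
-e^{-\ii\varphi_lt}\Bigl[\sum_s(\partial_sG)_t\,\dot g(t+s;h)
+\ii h_{\varphi_l}\frac tT\,G_t\Bigr].
\]
Here $\dot g$ denotes \eqref{diff}, and the last term is absent for
$l=0$. The frequencies $0,\pm\varphi_1,\dots,\pm\varphi_M$ are distinct
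in $\Lambda$. So summation by parts shows that the mean of this average
is $-(D_lG)z^l_k(h)+O(K^2|h|/N)$. By \eqref{geb}, its coefficients have
variance at most $CK^CN^{-\alpha}$. Taylor's formula gives the first
bound. The second follows from \eqref{prelim}, the same bounds on
derivatives, and \eqref{geb}.
\end{proof}

Fix $l$, drop it from the notation, and put
$n=\lfloor\sqrt{\log T}\rfloor$. Let $\cN$ consist of the elements of
$\cD_K$ with short memory at $\varphi=\varphi_l$. Choose a
finite-dimensional space $\cM\subset\cD$, independent of $T$, that is
mapped bijectively by $(L_\bj)_{\bj\in\cR_\varphi}$ onto the image of
$\cD$. Since $\cJ(\varphi)>0$, Lemma \ref{approx} provides a function
with short memory and gain $1$. Subtracting multiples of it, we arrange
that
\[
DG=0\qquad\text{for all }G\in\cM.
\]
For large $T$ we have $\cD_K=\cN\oplus\cM$. By \eqref{Lbound}, the two
projections have norm at most $K^C$.

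Let $I_k'$ be $I_k$ without its last $2n$ points. Define
\[
U_k(G)=\frac1{\sqrt N}\sum_{t\in I_k'}e^{-\ii\varphi t}G_t^\flat,
\qquad
X_k(G)=\frac1{\sqrt N}\sum_{t\in I_k}e^{-\ii\varphi t}(G_t^+-\E G).
\]
The Hermitian forms
\[
\Omega(G)=\E|U_k(G)|^2+|G|^2/K,\qquad \nu(G)^2=\E|X_k(G)|^2
\]
do not depend on $k$. Finally, put $\bar S(G)=S(\theta,G)$ for $l\ge1$,
and $\bar S(G)=S(\theta,G)-\sqrt N(\E G)\mathbf 1$ for $l=0$.

\begin{lemma}\label{gram}
The following bounds hold uniformly in $G$ over the spaces indicated.
\begin{itemize}
\item[(a)] On $\cN$, $\|\bar S(G)-U(G)\|_m\le\ngl|G|$. On $\cM$,
$\|\bar S(G)-X(G)\|_m+|G|\le\ngl\,\nu(G)$.

\item[(b)] On $\cN$,
$\|U(G)\|_m^2+|G|^2/K=(1+O_P(K^Cm^{-1/2}))\,\Omega(G)$.

\item[(c)] On a $\xi^+$-measurable event of probability tending to one,
\[
\E\bigl[|\langle U(G),w\rangle_m|^2\mid\xi^+\bigr]
\le\Omega(G)\|w\|_m^2/m
\]
for all nonrandom $G\in\cN$ and all $\xi^+$-measurable
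$w\in\mathbb C^m$.

\item[(d)] On $\cM$, $\|X(G)\|_m=(1+o_P(1))\nu(G)$. For nonrandom
vectors $w$ with uniformly bounded entries,
$\langle X(G),w\rangle_m=o_P(1)\nu(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The entries of $\bar S(G)-U(G)-X(G)$ are bounded by
$CnN^{-1/2}\|G\|_\infty$. On $\cN$, \eqref{block} gives
$\nu(G)^2\le Cn^{-\delta}K|G|^2$. On $\cM$, Lemma \ref{small} gives
$\E|U_k(G)|^2\le Cn|G|^2$. Also on $\cM$, \eqref{block} gives
$\nu(G)^2\ge c|G|^2\log T$, because $\tau_\bj(t)\ge1/t$ for $t\ge n$ and
$\bj\in\cR$. Summing these bounds over orthonormal bases proves (a).

(b), (c) Given $\xi^+$, the linear forms $U_1,\dots,U_m$ are
independent and centered. By Lemma \ref{small}, polarization and a union
bound, there is an event of probability tending to one on which
\[
\bigl|\E[|U_k(G)|^2\mid\xi^+]-\E|U_k(G)|^2\bigr|\le T^{-c}|G|^2
\qquad\text{for all }k\text{ and all }G\in\cD_K.
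\]
This gives (c). On $\cN$, Corollary \ref{sm} yields
$\E|U_k(G)|^2\le K^C|G|^2$. By the cumulant bound of Lemma \ref{small},
$\E[|U_k(G)|^4\mid\xi^+]\le K^C|G|^4$ on the same event. Apply
Chebyshev's inequality conditionally to each entry of the matrix of
$\|U(\cdot)\|_m^2$ in an orthonormal basis of $\cN$. Since
$|G|^2\le K\Omega(G)$, this proves (b).

(d) The dimension of $\cM$ is fixed. By polarization it suffices to
treat a nonrandom sequence $G\in\cM$ with $\nu(G)=1$. Take
$n'=N\sqrt m$. For $|t|\le N$ we have
\[
\tau_j^{n,n'}(t)\ge(1-Cm^{-\alpha/2})\,\tau_j^{n,\infty}(t).
\]
Comparing \eqref{block} for $G^+$ and for $G^\circ$, we see that
$\E[X_k(G)\mid\xi^\circ]$ has variance $1-o(1)$. It therefore differs
from $X_k(G)$ by $o(1)$ in mean square. Let $Y_k$ be its projection on
the Wiener chaoses of order at most $1/\alpha$. The part of $G$ in the
higher chaoses has short memory, so \eqref{block} gives
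$\|X_k(G)-Y_k\|=o(1)$, uniformly in $k$.

By hypercontractivity \cite[Chapter 5]{Ja}, the $Y_k$ have bounded
fourth moments. Moreover, $Y_k$ and $Y_{k'}$ are independent when
$|k-k'|>\sqrt m+2$. Chebyshev's inequality now gives $\|Y\|_m^2\to1$ and
$\langle Y,w\rangle_m\to0$ in probability, and (d) follows.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Let $I_\psi<\infty$, and put
$w_t=g(t,\theta+d_T^{-1}u)-g(t,\theta)$. Then
$w_t=T^{-1/2}\dot g(t;u)+O(T^{-1})$. Since $\cJ$ is continuous,
Theorem \ref{lan} applies with
\begin{equation}\label{info}
\sigma^2=\cJ(0)\|z_0(\cdot;u)\|_{L_2}^2
+2\sum_{l=1}^M\cJ(\varphi_l)\|z_l(\cdot;u)\|_{L_2}^2=u'\mathcal Iu,
\end{equation}
and $\sum_tw_tV(t)=u'\Delta_T+o_P(1)$. This is the local asymptotic
normality stated in (i).

If (C) fails, choose $u$ with $|u|=3A$ and $u'\mathcal Iu=0$. Then
$Z_T\to1$ in probability, so the total variation distance between the
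laws at $\theta$ and at $\theta+d_T^{-1}u$ tends to zero. No vector lies
within distance $A$ of both $0$ and $u$. This proves (iii).

It remains to analyze $\hat\theta_T$ in cases (i) and (ii).

\medskip
\emph{Step 1: the best transformation with short memory.}
Fix $l$. Let $G^\star$ minimize $\Omega$ over $\{G\in\cN:DG=1\}$. This
function is nonrandom. If $G$ is the fixed function of Lemma
\ref{approx}, then $G/DG$ is a competitor for large $T$, and its penalty
tends to zero. Also $\E|U_k(G)|^2$ is at most the variance of
$N^{-1/2}\sum_{t\in I_k'}e^{-\ii\varphi t}G_t$.In case (i) we thus obtain
$\limsup\Omega(G^\star)\le(\sqrt\cJ+\gamma)^2/(\cJ-\gamma\sqrt\cJ)^2$
for small $\gamma$, where $\cJ=\cJ(\varphi)$. In case (ii) we obtain
the bound $\gamma^2$. Hence in both cases
\begin{equation}\label{best}
\limsup_{T\to\infty}\Omega(G^\star)\le1/\cJ(\varphi),\qquad
|G^\star|=O(\sqrt K).
\end{equation}

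\medskip
\emph{Step 2: a linear least squares problem.}
Regard $\mathbb H=\mathbb C^m\oplus\cD_K$ as a real Hilbert space with
$\|(z,G)\|_{\mathbb H}^2=\|z\|_m^2+|G|^2/K$. Put
$e=(U(G^\star),G^\star)$. Let $\mathcal C=\mathbb C(\mathbf 1,0)$ for
$l=0$ and $\mathcal C=\{0\}$ otherwise, and define
\begin{gather*}
\mathcal U=\{(U(G),G):G\in\cN,\ DG=0\},\qquad
\mathcal X=\{(X(G),0):G\in\cM\},\\
\mathcal Z=\{(z(y),0):y\in\mathbb R^{q+3M}\}+\mathcal C.
\end{gather*}
We write $\Pi$ for orthogonal projections. The space
$\mathcal W=\mathcal X+\mathcal Z$ is $\xi^+$-measurable and has bounded
dimension. We claim that
\begin{equation}\label{angles}
\begin{aligned}
\|\Pi_{\mathcal W}\Pi_{\mathcal U}\|&=O_P(\sqrt{K/m}),&\qquad
\|\Pi_{\mathcal W}e\|_{\mathbb H}&=O_P(m^{-1/2}),\\
\|\Pi_{\mathcal Z}\Pi_{\mathcal X}\|&=o_P(1),&
\|\Pi_{\mathcal U}e\|_{\mathbb H}&=O_P(K^Cm^{-1/2}).
\end{aligned}
\end{equation}
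For the first line, sum Lemma \ref{gram}(c) over an orthonormal basis of
$\mathcal W$, and either over an $\Omega$-orthonormal basis of $\cN$ or
with $G=G^\star$. Then use (b) and \eqref{best}. The third bound is (d).
For the fourth, note that $G^\star$ is $\Omega$-orthogonal to
$\{G\in\cN:DG=0\}$, and use the polarized form of (b).

In particular, $\mathcal U$, $\mathcal X$ and $\mathcal Z$ are
asymptotically orthogonal. Write the projection of $e$ on their sum as
$e_{\mathcal U}+e_{\mathcal X}+e_{\mathcal Z}$, and put
$e_{\mathcal W}=e_{\mathcal X}+e_{\mathcal Z}$. The normal equations are
\[
e_{\mathcal U}=\Pi_{\mathcal U}(e-e_{\mathcal W}),\qquad
e_{\mathcal W}=\Pi_{\mathcal W}(e-e_{\mathcal U}).
\]
By \eqref{angles}, they give $e_{\mathcal U}=O_P(K^Cm^{-1/2})$ and
$e_{\mathcal W}=\Pi_{\mathcal W}e+O_P(K^C/m)$. By (B2), $e_{\mathcal X}$
and $e_{\mathcal Z}$ are then $O_P(m^{-1/2})$, and
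\[
e_{\mathcal Z}=\Pi_{\mathcal Z}e_{\mathcal W}
-\Pi_{\mathcal Z}e_{\mathcal X}=\Pi_{\mathcal Z}e+o_P(m^{-1/2}).
\]

Define the $l$th block of a vector $y^*$ by
$e_{\mathcal Z}\in(z(y^*),0)+\mathcal C$. For $l=0$, the vectors $z(h)$
are asymptotically orthogonal to $\mathbf 1$, since $\int v=0$. Hence
$y^*=O_P(m^{-1/2})$, and for each fixed $h$,
\begin{equation}\label{normal}
\re\langle z^l(\sqrt m\,y^*),z^l(h)\rangle_m=\re W_l(h)+o_P(1),\qquad
W_l(h)=\sqrt m\,\langle U(G^\star),z^l(h)\rangle_m.
\end{equation}

Let $Q_l^0(y)$ be the squared distance from $e-(z(y),0)$ to
$\mathcal U+\mathcal X+\mathcal C$, and let $Q^0=\sum_lQ_l^0$. This
quadratic function is minimized at $y^*$. By asymptotic orthogonality,
with probability tending to one,
\begin{equation}\label{convex}
Q^0(y)\ge Q^0(y^*)+c|y-y^*|^2\qquad\text{for all }y.
\end{equation}
Moreover,
$Q_l^0(y^*)=\|e\|_{\mathbb H}^2+o_P(1)=\Omega(G^\star)+o_P(1)=O_P(1)$.

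\medskip
\emph{Step 3: comparison with the actual criterion.}
Let $G$ satisfy the constraints in \eqref{Q}. By Lemma \ref{lin},
$DG=1+\ngl$. Write
\[
G=(DG)G^\star+G'+G'',\qquad G'\in\cN,\quad DG'=0,\quad G''\in\cM.
\]
All three terms have coefficient norm at most $K^C$. By Lemmas \ref{lin}
and \ref{gram}(a), the vector $(S(\vartheta,G)-\mu\mathbf 1,G)$ lies
within distance $\ngl(1+|y|+\nu(G''))$ of
\[
e'=e-(z(y),0)+(U(G'),G')+(X(G''),0)+e_{\mathcal C}
\]
for some $e_{\mathcal C}\in\mathcal C$. Asymptotic orthogonality and
Lemma \ref{gram}(d) give $\nu(G'')\le2\|e'-e\|_{\mathbb H}$, with
probability tending to one. So the norm of that vector is at least
$(1-\ngl)\|e'\|_{\mathbb H}-\ngl(1+|y|)$. Now
$\|e'\|_{\mathbb H}\ge\sqrt{Q_l^0(y)}$ and
$\sqrt{Q_l^0(y)}\le O_P(1)(1+|y|)$. We conclude that, uniformly on
\eqref{ball},
\begin{equation}\label{lower}
\sqrt{Q_l(\vartheta)}\ge\sqrt{Q_l^0(y)}-\ngl(1+|y|).
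\end{equation}

Conversely, let $\vartheta^*$ correspond to $y^*$. It belongs to
\eqref{ball} with probability tending to one. Choose $G'$ and $G''$ that
attain the distance $Q_l^0(y^*)$. By Step 2, $|G'|=o_P(\sqrt K)$ and
$\nu(G'')=o_P(1)$. The function $G=G^\star+G'+G''$ has $DG=1$ and
$|G|=O_P(\sqrt K)$. So $G/\hat DG$ satisfies the constraints with
probability tending to one, and the same two lemmas give
\begin{equation}\label{upper}
\sqrt{Q_l(\vartheta^*)}\le\sqrt{Q_l^0(y^*)}+\ngl.
\end{equation}

Let $\hat y$ correspond to $\hat\theta_T$. By \eqref{lower},
\eqref{upper} and the definition of $\hat\theta_T$,
\[
\sqrt{Q^0(\hat y)}\le\sqrt{Q^0(y^*)}+\ngl(1+|\hat y|).
\]
With \eqref{convex}, this first gives $\hat y=O_P(1)$, and then
$|\hat y-y^*|^2=\ngl$. Since $T/N\sim m$, we have
\begin{equation}\label{equiv}
d_T(\hat\theta_T-\theta)=\sqrt{T/N}\,\hat y=\sqrt m\,y^*+o_P(1).
\end{equation}
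In particular $\hat y=o_P(1)$. Using $G^\star/\hat DG^\star$ in
\eqref{Q} for an upper bound, and \eqref{lower} for a lower bound, we
also get
\begin{equation}\label{value}
Q_l(\hat\theta_T)=\Omega(G^\star)+o_P(1).
\end{equation}

\medskip
\emph{Step 4: identification of the limit.}
The variables $U_k(G^\star)$ are uncorrelated. So
\begin{equation}\label{varW}
\E|W_l(h)|^2\le\Omega(G^\star)\|z^l(h)\|_m^2.
\end{equation}
In case (ii) this tends to zero by \eqref{best}. Then \eqref{normal} and
\eqref{equiv} prove (ii).

In case (i), put $\kappa=\|z_l(\cdot;h)\|_{L_2}^2$ and
\[
\Delta^l(h)=T^{-1/2}\sum_{t=1}^T\overline{z_l(t/T;h)}\,
e^{-\ii\varphi_lt}\,V(t).
\]
By Lemma \ref{score}, $\E|\Delta^l(h)|^2\to\kappa\cJ(\varphi_l)$. The
mean square bounds in the proof of Lemma \ref{gram}(a) allow us to
replace $U(G^\star)$ by $\bar S(G^\star)$ in $W_l(h)$. Then \eqref{ibp}
and $D_lG^\star=1$ give
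\begin{align*}
\E\bigl[W_l(h)\overline{\Delta^l(h)}\bigr]
&=\frac1{\sqrt{mNT}}\sum_{k=1}^m\overline{z_k^l(h)}\sum_{t\in I_k}
\sum_se^{\ii\varphi_ls}(\E\,\partial_sG^\star)\,
z_l\Bigl(\frac{t+s}T;h\Bigr)+o(1)\\
&=\kappa+o(1).
\end{align*}
Here the shift by $s$ causes an error $O(K^C/T)$, by bounded variation.
Together with \eqref{best} and \eqref{varW}, this yields
\[
\E\bigl|W_l(h)-\Delta^l(h)/\cJ(\varphi_l)\bigr|^2\longrightarrow0.
\]
The Cauchy--Schwarz inequality also yields
$\liminf\Omega(G^\star)\ge1/\cJ(\varphi_l)$. With \eqref{best} and
\eqref{value}, this proves the assertion about $Q_l(\hat\theta_T)$.

Finally, multiply \eqref{normal} by $\cJ(0)$ for $l=0$ and by
$2\cJ(\varphi_l)$ for $l\ge1$, and add. By \eqref{diff}, \eqref{info}
and \eqref{equiv},
\[
h'\mathcal I\,d_T(\hat\theta_T-\theta)=h'\Delta_T+o_P(1)
\qquad\text{for every }h.
\]
This is the expansion in (i). Under local asymptotic normality, such an
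expansion implies regularity, by Le Cam's third lemma, and attainment of
the bound in the convolution theorem \cite[Chapters 6--9]{vdV}.
\hfill$\square$

\begin{example}[continued]
For $\psi(z)=e^z$ we have $a(z)=e^{-z}$, and so
$\cJ\ge\E a'(\xi(0))^2=e^2$. Theorem \ref{main} gives
\[
\sqrt T(\hat b_T-b)\Longrightarrow N(0,12/\cJ(0)),\qquad
12/\cJ(0)\le12e^{-2},
\]
for every $\alpha\in(0,1)$.

For a hidden frequency, part (i) gives
\[
T^{3/2}(\hat\varphi_l-\varphi_l)\Longrightarrow
N\Bigl(0,\frac{24}{(A_l^2+B_l^2)\,\cJ(\varphi_l)}\Bigr).
\]
Under the hypotheses of \cite{ILRS,ILRZ}, the least squares limit has
$2\pi\sum_{k\ge1}C_k^2(\psi)f^{*k}(\varphi_l)/k!$ in place of
$1/\cJ(\varphi_l)$. For increasing nonaffine $\psi\in C^1$ this is
strictly larger. Indeed, $C_1(\psi)C_0(a)=\E\psi'\cdot\E(1/\psi')>1$,
and $\cJ\ge C_0^2(a)/(2\pi f)$. The Hermite polynomials $\psi=H_k$,
$k\ge2$, fall under part (ii).

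Functions of several residuals are needed even for the rate. Let
$\psi=\arctan$, $\varkappa_0=0$ and $\alpha_0<1/3$. Then
$\varrho=H_3+2H_1$, so
$\E h'(\varepsilon(0))=C_3(h\circ\psi)+2C_1(h\circ\psi)$. Every function
of one residual with short memory at zero therefore has gain zero.
\end{example}

\section{Final comments}\label{s6}

In the model \eqref{model}, the slow rates of the classical estimators
reflect a lack of information only when the noise is a Gaussian
process. This separates nonlinear transformations of Gaussian processes
from linear processes with the same covariances, for which slow rates
are optimal \cite{HTSC}. The conclusion depends on the form of the
noise. If an independent Gaussian sequence with a singularity on $\Xr$
is added, the Gaussian lower bound applies again.

Theorem \ref{main} is stated for fixed $\psi$ and $f$. When the spectra
overlap, it cannot be uniform as $\psi$ approaches an affine function.
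The growth rates in (B2) were chosen to treat all resonances at once,
including those with $\alpha_\bj=1$, and are not meant as practical
advice.

Several questions remain open. We have not found the exact rate when
$I_\psi=\infty$. We have not treated nonmonotone functions with
$I_\psi<\infty$, none of which is continuously differentiable. Theorem
\ref{lan} covers general weight functions, but adaptation is proved only
for \eqref{g}, and Corollary \ref{np} assumes that the law of the noise
is known.

\section*{Appendix: The preliminary estimator}

We prove \eqref{prelim}, following the method of Hannan \cite{Ha}. For
$A\ge1$, let $Y(t)$ be the centered version of
$\varepsilon(t)\mathbf 1_{\{|\varepsilon(t)|\le A\}}$. Then
$\E|\varepsilon(t)-\E\varepsilon(0)-Y(t)|\le C/A$, and
\[
\sup_\lambda\Bigl|\frac1T\sum_{t=1}^TY(t)e^{\ii\lambda t}\Bigr|^2
\le\frac2T\sum_{k=0}^{T-1}
\Bigl|\frac1T\sum_{t=1}^{T-k}Y(t)Y(t+k)\Bigr|.
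\]
By Gebelein's inequality, $|\E Y(0)Y(k)|\le CA^2|B(k)|$. For the same
reason, the sequence $Y(t)Y(t+k)$ has covariance at lag $s$ at most
$CA^4(|B(s)|+|B(s+k)|+|B(s-k)|)$. So the right-hand side has mean
$O(A^2T^{-\alpha/2})$. Taking $A=T^{\alpha/8}$, we obtain
\[
\sup_\lambda\Bigl|\frac1T\sum_t(\varepsilon(t)-\E\varepsilon(0))
e^{\ii\lambda t}\Bigr|=O_P(T^{-\alpha/8}).
\]
By \eqref{geb}, the same bound holds with $v(t/T)$ in place of
$e^{\ii\lambda t}$. Since $\sum_tg(t,\vartheta)$ is bounded on $\Theta$,
comparison of the least squares criterion at $\check\theta_T$ and at
$\theta$ gives
\[
\frac1T\sum_t(g(t,\check\theta_T)-g(t,\theta))^2=O_P(T^{-\alpha/8}).
\]
It remains to check that, for $\vartheta\in\Theta$ with local coordinate
$h$,
\begin{equation}\tag{A.1}\label{ident}
\frac1T\sum_t(g(t,\vartheta)-g(t,\theta))^2\ge c\min(1,|h|^2)-C/T.
\end{equation}

On $\Theta$, the points $0,\varphi_1,\dots,\varphi_M,\pi$ are separated
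by at least $3\gamma$ for some $\gamma>0$. Terms whose frequencies
differ by at least $\gamma$ are orthogonal up to $O(1/T)$. If some
$\varphi_l$ has no frequency of $\vartheta$ within distance $\gamma$,
the left side of \eqref{ident} is therefore at least $c-C/T$.

Otherwise the frequencies are paired in order. Up to $O(1/T)$, the left
side then splits into the trend term, which is at least $c|h_b|^2$, and
the terms
\[
\frac1{2T}\sum_t|\zeta_l-\zeta_l'e^{\ii h_{\varphi_l}t/T}|^2
=\tfrac12|\zeta_l|^2(1-|\mu_l|^2)
+\tfrac12|\zeta_l'-\zeta_l\bar\mu_l|^2.
\]
Here $\zeta_l=A_l-\ii B_l$, the number $\zeta_l'$ is its value at
$\vartheta$, and $\mu_l=T^{-1}\sum_te^{\ii h_{\varphi_l}t/T}$. We have
$1-|\mu_l|^2\ge c\min(1,h_{\varphi_l}^2)$ and
$|1-\mu_l|\le|h_{\varphi_l}|$. This proves \eqref{ident}, and hence
\eqref{prelim}.

\end{document}
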